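\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\title[]{Sharp bounds for the rotation of arbitrary planar vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A non-circular vortex patch can rotate rigidly only with an angular velocity in $(0,\frac12)$. We prove bounds of this kind for all solutions of the planar Euler equations with nonnegative, bounded and integrable vorticity, without any assumption on the motion, the topology or the size. Around every fluid particle the vorticity winds counterclockwise at all times. Around every fixed point it winds no faster than its radial decreasing rearrangement does, and equality characterizes radial decreasing vortices. Any other solution with finite moment of inertia lags behind at a rate bounded from below for all times. The upper bound comes from a sharp comparison theorem, valid for vorticity of any sign: the pressure is nowhere lower than at the center of the rearranged vortex.
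\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the speed at which a vortex can turn in an ideal planar fluid. The vorticity $\omega$ and the velocity $v$ obey
\begin{equation}\label{euler}
\begin{cases}
\partial_t\omega+v\cdot\nabla\omega=0,\quad x\in\RR^2,\\
v=\nabla^\perp\psi,\quad \psi=\frac1{2\pi}\log|\cdot|*\omega,\\
\omega(0,\cdot)=\omega_0,
\end{cases}
\end{equation}
where $x^\perp=(-x_2,x_1)$, and where only the gradient of $\psi$ is needed in general. For $\omega_0\in L^1\cap L^\infty$ this system has a unique solution for all $t\in\RR$, see \cite{Y,MB}. It satisfies $\omega(t,X(t,y))=\omega_0(y)$, where $X$ is the area-preserving flow of $v$. In particular a patch $\omega_0=\chi_D$ remains a patch $\chi_{D_t}$.

The simplest solutions are the radial ones, such as the Rankine vortex, for which $D$ is a disc and the fluid inside turns with angular velocity $\frac12$. Next come the V-states, that is, the patches whose shape rotates rigidly with some angular velocity $\Omega$. Kirchhoff's ellipses have $\Omega\in(0,\frac14)$. The $m$-fold V-states, computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{B}, leave the disc at $\Omega=\frac{m-1}{2m}$. Hmidi \cite{H} asked whether all non-trivial V-states satisfy $0<\Omega<\frac12$. The value $\Omega=0$ had been excluded by Fraenkel \cite{F}. For simply connected patches, Hmidi excluded $\Omega=\frac12$, and also $\Omega<0$ under a weak convexity condition. The question was settled by G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. We refer to \cite{H2} for an account of the theory and to \cite{FWXZ} for recent work on more general vorticities.

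All these theorems concern rigid motions, which are exceptional. A vortex normally deforms as it turns, and it may do so quasi-periodically \cite{BHM} or by shedding filaments. For such motions one measures rotation by the winding of the particles. This has been estimated by Choi and Jeong \cite{CJ} for patches close to the disc, and by Drivas, Elgindi and Jeong \cite{DEJ} near stable steady flows. The question behind \cite{H} makes sense without any such closeness. \emph{Can a positive vortex, moving in any way whatsoever, turn clockwise? Can it turn faster than a radial vortex?} We show that the answer to both questions is no.

Let $\omega_0\geq0$ be a nonzero function of $L^1\cap L^\infty$ and set
$$
M=\int\omega_0\,dx,\qquad J=\int|x|^2\omega_0\,dx\in(0,\infty].
$$
Given a Lipschitz path $\gamma$, let $\theta_\gamma(t,y)$ be the total angle swept by the vector $X(\cdot,y)-\gamma(\cdot)$ between the times $0$ and $t$. It is well defined for $\omega_0\,dy$-almost every $y$, see Lemma \ref{lemwind}. The \emph{winding of the vorticity around $\gamma$} is
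$$
\Theta_\gamma(t)=\frac1M\int_{\RR^2}\theta_\gamma(t,y)\,\omega_0(y)\,dy .
$$
We write $\Theta_a$ when $\gamma$ is the constant path $a\in\RR^2$. Our first result rules out clockwise motion.

\begin{Theo}\label{thm1}
Let $\omega_0\geq0$ be a nonzero function of $L^1\cap L^\infty$ and let $\gamma(t)=X(t,x_0)$ be the trajectory of any fluid particle. Then $\Theta_\gamma$ is strictly increasing. If $J<\infty$, it tends to infinity. More precisely, with $R^2=2J/M$ and $\eta=M^2/(32\pi J\|\omega_0\|_{L^\infty})$,
$$
\Theta_\gamma(t)\geq\frac\eta4\log\Big(1+\frac{M\eta\,t}{4\pi(R+|x_0|)^2}\Big),\quad\forall\,t\geq0 .
$$
\end{Theo}

The proof identifies $\Theta_\gamma'$ with a multiple of $\frac12|v|^2-p$, where $p$ is the pressure. It then expresses $-p$ as an integral of the squared Menger curvature, which is nonnegative. The algebraic identity used for this is Melnikov's \cite{Me}.

We turn to the upper bound, which is the main result. For $\omega\in L^1\cap L^\infty$, let $\omega^*$ be the radial decreasing rearrangement of $|\omega|$, and put
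\begin{equation}\label{defP}
m(\sigma)=\int_{\pi|x|^2<\sigma}\omega^*dx=\sup_{|A|=\sigma}\int_A|\omega|\,dx,\qquad
P_*(\omega)=\frac1{8\pi}\int_0^\infty\Big(\frac{m(\sigma)}{\sigma}\Big)^2d\sigma .
\end{equation}
These quantities are conserved by \eqref{euler}. As we shall see, $-P_*(\omega)$ is the pressure at the center of the steady vortex $\omega^*$, and
$$
\Omega_*\triangleq\frac{2\pi}{M}P_*(\omega_0)
$$
is the mean angular velocity of the particles of $\omega_0^*$. Since $m(\sigma)\leq\min(\|\omega_0\|_{L^\infty}\sigma,M)$, we have $\Omega_*\leq\frac12\|\omega_0\|_{L^\infty}$, with equality exactly for the multiples of patches.

\begin{Theo}\label{thm2}
Let $\omega_0\geq0$ be a nonzero function of $L^1\cap L^\infty$. The following assertions hold.
\begin{enumerate}
\item For every $a\in\RR^2$ and $t>0$,
$$
\Theta_a(t)\leq\Omega_*\,t\leq\tfrac12\|\omega_0\|_{L^\infty}\,t .
$$
The first inequality is an equality for some $t>0$ if and only if $\omega_0=\omega_0^*(\cdot-a)$.
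\item If $J<\infty$ and $\omega_0$ is not a translate of $\omega_0^*$, there is $\varepsilon>0$ such that
$$
\Theta_a'(t)\leq\Omega_*-\varepsilon\quad\hbox{for every }a\in\RR^2\hbox{ and almost every }t\in\RR .
$$
\item If $\omega_0=\chi_D$ and $B_a$ is the disc of center $a$ and area $|D|$, then for almost every $t$
$$
\Theta_a'(t)\leq\frac12-\Big(\frac{|D_t\,\triangle\,B_a|}{36\,|D|}\Big)^2 .
$$
\end{enumerate}
\end{Theo}

Thus a single Lagrangian number, the mean rotation number, tells the radial decreasing vortex apart from every other solution with the same distribution function and finite moment of inertia. Theorem \ref{thm2} follows from a comparison theorem for the pressure, in which the vorticity may change sign. The pressure is always normalized to vanish at infinity.

\begin{Theo}\label{thm3}
Let $\omega\in L^1\cap L^\infty$ and let $p$ be the associated pressure. Then
$$
p(a)\geq-P_*(\omega),\quad\forall\,a\in\RR^2,
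$$
with equality if and only if $\omega=\pm\,\omega^*(\cdot-a)$. If $\omega\geq0$ and $\omega\neq0$, then
$$
-\frac1{4\pi}\|\omega\|_{L^1}\|\omega\|_{L^\infty}\leq p<0\quad\hbox{in }\RR^2 .
$$
\end{Theo}

The number $-p(a)$ is a quadratic form in $\omega$, but its kernel is not monotone and vanishes on collinear triples of points. Riesz's rearrangement inequality therefore does not apply. We diagonalize the form in logarithmic polar coordinates around $a$ and find that it is dominated by another form, in which different rays do not interact. The latter can be rearranged, first along each ray and then, by concavity, among the rays.

\begin{remark}
Since $\Delta p=2\det\nabla v$, Wente's inequality \cite{W}, with the optimal constant of Baraket \cite{Ba} and Topping \cite{T1}, gives $|p|\leq\frac1{2\pi}\|\omega\|_{L^2}^2$. Sharp pressure estimates in terms of enstrophy and energy were obtained on the torus and on the sphere by Topping \cite{T2}. These are the closest earlier results that we know, and the idea of expanding on circles comes from this literature. By Hardy's inequality, $P_*(\omega)<\frac1{2\pi}\|\omega\|^2_{L^2}$ for every $\omega\neq0$, and for a patch the gain is a factor $2$. The bound of Theorem $\ref{thm3}$ is attained in every rearrangement class of nonnegative functions.
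\end{remark}

\begin{remark}
Theorem $\ref{thm3}$ holds at a fixed time, so it also applies to the Navier--Stokes equations with viscosity $\nu$. For a nonnegative solution of mass $M$ one has $m(\sigma)\leq M(1-e^{-\sigma/4\pi\nu t})$, see \cite{ALT,GGL}. Hence $p\geq-M^2\log2/(16\pi^2\nu t)$, which is the central pressure of the Lamb--Oseen vortex.
\end{remark}

\begin{remark}
Our bounds concern the winding averaged over the vorticity. We make no claim about individual pairs of particles. For rigid motions, Theorem $\ref{thm2}$ gives back the exclusion of $\Omega\geq\frac12$ for simply connected V-states, see Corollary $\ref{cor1}$. It does not replace \cite{GPSY} for patches with holes. Theorem $\ref{thm1}$ is about particles and not about shapes, so it is a counterpart of the exclusion of $\Omega\leq0$ and does not imply it.
\end{remark}

Section 2 relates the winding to the pressure. Theorem \ref{thm1} is proved in Section 3. Section 4 contains the proofs of Theorem \ref{thm3} and of the first two parts of Theorem \ref{thm2}. Patches are treated in Section 5.

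\section{Model}

Let $\omega\in L^1\cap L^\infty$. Comparing $|\omega|$ with a multiple of the characteristic function of a disc gives
\begin{equation}\label{bath}
\int\frac{|\omega(x)|}{|x-a|}\,dx\leq2\sqrt{\pi\|\omega\|_{L^1}\|\omega\|_{L^\infty}},\quad\forall\,a\in\RR^2 .
\end{equation}
This ensures the absolute convergence of the integrals of this section. The velocity
\begin{equation}\label{BS}
v(x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y)\,dy
\end{equation}
is continuous and vanishes at infinity. The pressure is the solution of $-\Delta p=\operatorname{div}(v\cdot\nabla v)$ that vanishes at infinity. We set
$$
P\triangleq-p,\qquad I(a)\triangleq\int\frac{(x-a)^\perp\cdot v(x)}{|x-a|^2}\,\omega(x)\,dx .
$$
The quantity $I(a)$ is the angular velocity around $a$, integrated against the vorticity.

\begin{lem}\label{lemP}
For every $a\in\RR^2$ we have
\begin{equation}\label{IP}
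I(a)=2\pi\big(P(a)-\tfrac12|v(a)|^2\big)
\end{equation}
and
\begin{equation}\label{menger}
P(a)=\frac1{4\pi^2}\iint K(x-a,y-a)\,\omega(x)\omega(y)\,dx\,dy,\qquad K(x,y)=\frac{(x^\perp\cdot y)^2}{|x|^2|y|^2|x-y|^2}.
\end{equation}
\end{lem}

\begin{proof}
We may take $a=0$. From $v\cdot\nabla v=\frac12\nabla|v|^2+\omega v^\perp$ we get $-\Delta(p+\frac12|v|^2)=\operatorname{div}(\omega v^\perp)$. As $\omega v^\perp\in L^1\cap L^\infty$, the solution vanishing at infinity satisfies
$$
p(0)+\tfrac12|v(0)|^2=\frac1{2\pi}\int\frac{x\cdot v^\perp}{|x|^2}\,\omega\,dx=-\frac{I(0)}{2\pi},
$$
which is \eqref{IP}. We now insert \eqref{BS} into $P(0)=\frac1{2\pi}I(0)+\frac12|v(0)|^2$ and symmetrize in $x$ and $y$:
$$
P(0)=\frac1{8\pi^2}\iint\Big[\frac{x\cdot(x-y)}{|x|^2|x-y|^2}+\frac{y\cdot(y-x)}{|y|^2|x-y|^2}+\frac{x\cdot y}{|x|^2|y|^2}\Big]\omega(x)\omega(y)\,dx\,dy .
$$
Over the common denominator $|x|^2|y|^2|x-y|^2$, the bracket has numerator $2|x|^2|y|^2-2(x\cdot y)^2=2(x^\perp\cdot y)^2$. This proves \eqref{menger}.
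\end{proof}

The number $2\sqrt{K(x,y)}$ is the curvature of the circle through $0$, $x$ and $y$. Since $x^\perp\cdot y=x^\perp\cdot(y-x)$, we can write
\begin{equation}\label{Kang}
K(x,y)=\frac{\sin^2\alpha}{|y|^2},\quad\hbox{where }\alpha\hbox{ is the angle between }x\hbox{ and }y-x .
\end{equation}
By symmetry it follows that
\begin{equation}\label{Kbound}
0\leq K(x,y)\leq\frac1{\max(|x|,|y|)^2}\leq\frac1{|x||y|}.
\end{equation}

We now consider a solution of \eqref{euler} with $\omega_0\geq0$.

\begin{lem}\label{lemwind}
Let $\gamma$ be a Lipschitz path. Then $\theta_\gamma(\cdot,y)$ is well defined for $\omega_0\,dy$-almost every $y$, the function $\Theta_\gamma$ is Lipschitz, and for almost every $t$
\begin{equation}\label{wind}
\Theta_\gamma'(t)=\frac{2\pi}M\Big(P(t,\gamma)+\frac12|\gamma'|^2-\frac12|v(t,\gamma)-\gamma'|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $Z(t,y)=X(t,y)-\gamma(t)$. The flow preserves area, so by \eqref{bath}
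$$
\int\int_{-T}^T\frac{|\partial_tZ|}{|Z|}\,dt\;\omega_0(y)\,dy=\int_{-T}^T\int\frac{|v(t,x)-\gamma'(t)|}{|x-\gamma(t)|}\,\omega(t,x)\,dx\,dt\leq CT .
$$
Hence, for $\omega_0\,dy$-almost every $y$, we have $Z(0,y)\neq0$ and $\log|Z(\cdot,y)|$ stays bounded on bounded intervals. For such $y$ the vector $Z$ never vanishes, and $\partial_t\theta_\gamma=Z^\perp\cdot\partial_tZ/|Z|^2$. Fubini's theorem and \eqref{BS} give
$$
M\,\Theta_\gamma'=\int\frac{(x-\gamma)^\perp\cdot(v(t,x)-\gamma')}{|x-\gamma|^2}\,\omega(t,x)\,dx=I(t,\gamma)+2\pi\,\gamma'\cdot v(t,\gamma).
$$
We conclude with \eqref{IP}.
\end{proof}

Finally, recall \cite{MB} that when $J<\infty$ both $\int|x|^2\omega(t)\,dx$ and the energy
$$
E(\omega)=-\iint\log|x-y|\,\omega(x)\omega(y)\,dx\,dy
$$
are constant in time.

\section{Clockwise motions}

This section is devoted to Theorem \ref{thm1}. For a particle trajectory, \eqref{wind} reads
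\begin{equation}\label{windp}
\Theta_\gamma'=\frac{2\pi}M\Big(P(t,\gamma)+\frac12|\gamma'|^2\Big).
\end{equation}
The kernel $K$ is positive almost everywhere, so $P>0$ by \eqref{menger}, and $\Theta_\gamma$ is strictly increasing. The growth rests on the following bound, which is uniform in time.

\begin{prop}\label{proplow}
Assume that $J<\infty$, let $R$ and $\eta$ be as in Theorem $\ref{thm1}$, and put $\kappa=M\eta/4\pi$. Then
$$
P(t,a)\geq\frac{\kappa^2}{2(R+|a|)^2},\quad\forall\,t\in\RR,\ \forall\,a\in\RR^2 .
$$
\end{prop}

\begin{proof}
Let $B$ be the disc of center $0$ and radius $R$, and let $\Lambda=\|\omega_0\|_{L^\infty}$, so that $\eta=M/(16\pi\Lambda R^2)$. By Chebyshev's inequality, $B$ carries at least the mass $M/2$ at every time. In particular $\eta\leq\frac18$.

Fix $x\in B$ with $x\neq a$, and let $\alpha$ be the angle between $x-a$ and $y-x$. The points $y\in B$ with $|\sin\alpha|<\eta$ lie in a double sector of vertex $x$, radius $2R$ and total opening $4\arcsin\eta\leq2\pi\eta$. They carry at most the mass $4\pi\eta R^2\Lambda=M/4$. The other points of $B$ carry at least $M/4$, and for them $K(x-a,y-a)\geq\eta^2/(R+|a|)^2$ by \eqref{Kang}. Therefore
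$$
P(t,a)\geq\frac1{4\pi^2}\cdot\frac M2\cdot\frac M4\cdot\frac{\eta^2}{(R+|a|)^2},
$$
as claimed.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
By \eqref{windp} and Proposition \ref{proplow},
$$
\Theta_\gamma'\geq\frac\pi M\Big(|\gamma'|^2+\frac{\kappa^2}{(R+|\gamma|)^2}\Big)\geq\frac\eta2\,\frac{|\gamma'|}{R+|\gamma|}.
$$
Integrating, we find $R+|\gamma(t)|\leq(R+|x_0|)\,e^{2\Theta_\gamma(t)/\eta}$ for $t\geq0$. We insert this into the first inequality and obtain
$$
\frac{d}{dt}e^{4\Theta_\gamma/\eta}\geq\frac{4\pi\kappa^2}{M\eta(R+|x_0|)^2}=\frac{M\eta}{4\pi(R+|x_0|)^2}.
$$
One more integration completes the proof.
\end{proof}

\section{Fast motions}

We first prove Theorem \ref{thm3}, in two steps, and then apply it to the winding. By translation invariance it is enough to estimate $P(0)$.

We use the coordinates $(s,\theta)\in(0,\infty)\times\TT$, where $\TT=\RR/2\pi\ZZ$, $s=\frac12|x|^2$ and $\theta$ is the polar angle. Thus $dx=ds\,d\theta$. We denote by $\|\cdot\|$ the norm of $L^2(\RR^2)$ and define
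$$
\HH\omega(s,\theta)=\frac1s\int_0^s\omega(s',\theta)\,ds',\qquad
\Pi\omega(s,\theta)=\omega(s,\theta)-\frac1{2\pi}\int_\TT\omega(s,\theta')\,d\theta'.
$$
The operator $\HH$ is Hardy's operator on each ray, and $\Pi$ is the orthogonal projection onto the non-radial part. They commute.

\subsection{Decoupling of the rays}

\begin{prop}\label{propray}
For every $\omega\in L^1\cap L^\infty$,
\begin{equation}\label{ray}
2\pi P(0)\leq\frac14\|\HH\omega\|^2-\frac3{64}\|\HH^2\Pi\omega\|^2,
\end{equation}
with equality when $\omega$ is radial. Moreover $\HH$ is injective on $L^2$ and has norm $2$.
\end{prop}

\begin{proof}
Write $|x|=e^\xi$ and $f(\xi,\theta)=e^\xi\omega(x)$. The map $\omega\mapsto f$ is an isometry from $L^2(\RR^2)$ onto $L^2(\RR\times\TT)$. Under this map $\HH$ becomes
$$
f\longmapsto2\int_{-\infty}^\xi e^{-(\xi-\xi')}f(\xi',\theta)\,d\xi',
$$
which is the Fourier multiplier $2/(1+i\tau)$, where $\tau$ is the variable dual to $\xi$. This proves the last assertion.

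If $y$ has coordinates $(\xi',\theta')$, then $|x-y|^2=2e^{\xi+\xi'}\big(\cosh(\xi-\xi')-\cos(\theta-\theta')\big)$. So \eqref{menger} becomes
$$
P(0)=\frac1{4\pi^2}\langle k*f,f\rangle_{L^2(\RR\times\TT)},\qquad
k(\xi,\theta)=\frac{\rho\sin^2\theta}{1-2\rho\cos\theta+\rho^2},\quad\rho=e^{-|\xi|}.
$$
The kernel is integrable, since $0\leq k\leq\rho$. We multiply the expansion of the Poisson kernel,
$$
\frac1{1-2\rho\cos\theta+\rho^2}=\frac1{1-\rho^2}\sum_{n\in\ZZ}\rho^{|n|}e^{in\theta},
$$
by $\rho\sin^2\theta=\frac\rho4(2-e^{2i\theta}-e^{-2i\theta})$. This gives $k=\sum_nk_{|n|}(\xi)e^{in\theta}$ with
$$
k_0=\frac\rho2,\qquad k_1=\frac{\rho^2}4,\qquad k_n=\frac{\rho^{n+1}-\rho^{n-1}}4\quad(n\geq2).
$$
Let $\lambda_n(\tau)=\int_\RR k_n(\xi)e^{-i\tau\xi}d\xi$. As $\int_\RR e^{-c|\xi|-i\tau\xi}d\xi=2c/(c^2+\tau^2)$, we find
$$
\lambda_0=\frac1{1+\tau^2},\qquad\lambda_1=\frac1{4+\tau^2},
$$
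and, for $n\geq2$,
$$
\lambda_n=\frac12\Big(\frac{n+1}{(n+1)^2+\tau^2}-\frac{n-1}{(n-1)^2+\tau^2}\Big)=\frac{\tau^2+1-n^2}{\big((n+1)^2+\tau^2\big)\big((n-1)^2+\tau^2\big)}.
$$
The last numerator is at most $(n-1)^2+\tau^2$. Consequently, for every $n\geq1$,
\begin{equation}\label{symbol}
\lambda_n\leq\frac1{4+\tau^2}=\frac1{1+\tau^2}-\frac3{(1+\tau^2)(4+\tau^2)}\leq\frac1{1+\tau^2}-\frac34\,\frac1{(1+\tau^2)^2}.
\end{equation}
Let $\widehat f_n(\tau)$ be the unitary Fourier transform of $f$ on $\RR\times\TT$. Convolution with $k$ is the multiplier $2\pi\lambda_{|n|}(\tau)$, so Plancherel's theorem yields
$$
2\pi P(0)=\sum_{n\in\ZZ}\int\lambda_{|n|}|\widehat f_n|^2d\tau,\qquad
\frac14\|\HH\omega\|^2=\sum_{n\in\ZZ}\int\frac{|\widehat f_n|^2}{1+\tau^2}\,d\tau,
$$
$$
\frac1{16}\|\HH^2\Pi\omega\|^2=\sum_{n\neq0}\int\frac{|\widehat f_n|^2}{(1+\tau^2)^2}\,d\tau .
$$
Now \eqref{ray} follows from \eqref{symbol}. When $\omega$ is radial only $n=0$ contributes, and equality holds.
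\end{proof}

\subsection{Rearrangement}

\begin{prop}\label{proprea}
For every $\omega\in L^1\cap L^\infty$,
$$
\frac14\|\HH\omega\|^2\leq2\pi P_*(\omega).
$$
If $\omega$ is radial, equality holds if and only if $\omega=\pm\,\omega^*$.
\end{prop}

\begin{proof}
For $\ell>0$ set
$$
E_\ell(\theta)=\{s>0:\,|\omega(s,\theta)|>\ell\},\qquad S_\ell(\theta)=|E_\ell(\theta)|,\qquad\mu(\ell)=\int_\TT S_\ell\,d\theta .
$$
Thus $\mu(\ell)$ is the area of $\{|\omega|>\ell\}$, and it is finite. The layer cake formula gives
$$
s\,|\HH\omega(s,\theta)|\leq\int_0^\infty|E_\ell(\theta)\cap(0,s)|\,d\ell\leq\int_0^\infty\min(S_\ell(\theta),s)\,d\ell .
$$
We square this inequality, divide by $s^2$ and integrate:
\begin{equation}\label{layer}
\|\HH\omega\|^2\leq\int_0^\infty\!\!\int_0^\infty\!\!\int_\TT h\big(S_\ell(\theta),S_{\ell'}(\theta)\big)\,d\theta\,d\ell\,d\ell',\qquad
h(b,c)\triangleq\int_0^\infty\frac{\min(b,s)\min(c,s)}{s^2}\,ds .
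\end{equation}
The function $h$ is symmetric, $h(0,c)=0$, and
$$
h(b,c)=2b+b\log\frac cb\quad\hbox{for }0<b\leq c .
$$
Let $\ell>\ell'$ with $\mu(\ell)>0$. Then $S_\ell\leq S_{\ell'}$ on every ray. Jensen's inequality for the probability measure $S_\ell\,d\theta/\mu(\ell)$ shows that
$$
\int_{\{S_\ell>0\}}S_\ell\log\frac{S_{\ell'}}{S_\ell}\,d\theta\leq\mu(\ell)\log\frac{\mu(\ell')}{\mu(\ell)}.
$$
Hence the innermost integral in \eqref{layer} is at most $h(\mu(\ell),\mu(\ell'))$. This is also true when $\mu(\ell)=0$, and by symmetry when $\ell<\ell'$. Since $m(\sigma)=\int_0^\infty\min(\mu(\ell),\sigma)\,d\ell$, we conclude that
$$
\|\HH\omega\|^2\leq\iint h(\mu(\ell),\mu(\ell'))\,d\ell\,d\ell'=\int_0^\infty\Big(\frac{m(\sigma)}\sigma\Big)^2d\sigma=8\pi P_*(\omega).
$$

Assume now that $\omega$ is radial and nonzero, and put $q(\sigma)=\int_{\pi|x|^2<\sigma}\omega\,dx$. Then
$$
\|\HH\omega\|^2=\int_0^\infty\Big(\frac{q(\sigma)}\sigma\Big)^2d\sigma\quad\hbox{and}\quad|q|\leq m .
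$$
Both $q$ and $m$ are continuous, and $m>0$ on $(0,\infty)$. So equality holds if and only if $q\equiv m$ or $q\equiv-m$, that is, $\omega=\pm\,\omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Propositions \ref{propray} and \ref{proprea} give $P(0)\leq P_*(\omega)$, with equality for $\omega=\pm\,\omega^*$. Conversely, equality forces $\HH^2\Pi\omega=0$. Then $\omega$ is radial, and $\omega=\pm\,\omega^*$ by Proposition \ref{proprea}. The bound $m(\sigma)\leq\min(\|\omega\|_{L^\infty}\sigma,\|\omega\|_{L^1})$ gives $P_*(\omega)\leq\frac1{4\pi}\|\omega\|_{L^1}\|\omega\|_{L^\infty}$. The sign of $p$ for nonnegative $\omega$ is read from \eqref{menger}.
\end{proof}

\subsection{The lag}

For a constant path, \eqref{wind} and Theorem \ref{thm3} give
\begin{equation}\label{windf}
\Theta_a'(t)=\frac{2\pi}M\Big(P(t,a)-\frac12|v(t,a)|^2\Big)\leq\frac{2\pi}MP(t,a)\leq\Omega_* .
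\end{equation}
If $\omega_0=\omega_0^*(\cdot-a)$, the solution is steady, $v(a)=0$, and equality holds throughout. Conversely, if $\Theta_a(t)=\Omega_*t$ for some $t>0$, then $P(t_0,a)=P_*(\omega_0)$ at some time $t_0$. So $\omega(t_0)$ is the steady vortex $\omega_0^*(\cdot-a)$, and by uniqueness so is $\omega_0$. This proves part (1) of Theorem \ref{thm2}. Part (2) is a consequence of \eqref{windf} and of the next statement.

\begin{prop}\label{propgap}
Assume that $\omega_0\geq0$, that $J<\infty$, and that $\omega_0$ is not a translate of $\omega_0^*$. Then
$$
\sup_{t\in\RR,\,a\in\RR^2}P(t,a)<P_*(\omega_0).
$$
\end{prop}

\begin{proof}
Suppose on the contrary that $P(t_n,a_n)\to P_*(\omega_0)>0$. We split the plane into $\{|x|<|a|/2\}$ and its complement, which carries at most the mass $4J/|a|^2$. By \eqref{Kbound} and \eqref{bath},
$$
2\pi\sqrt{P(t,a)}\leq\int\frac{\omega(t,x)}{|x-a|}\,dx\leq\frac{2M+4\sqrt{\pi J\|\omega_0\|_{L^\infty}}}{|a|}.
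$$
Therefore $(a_n)$ is bounded. The functions $w_n=\omega(t_n,a_n+\cdot)$ are then bounded in $L^1\cap L^\infty$ and have bounded second moments. Along a subsequence they converge weakly-$*$ in $L^\infty$ to some $w\geq0$ of mass $M$ with finite second moment.

The products $w_n(x)w_n(y)$ converge weakly-$*$ to $w(x)w(y)$ in $L^\infty(\RR^4)$, and the kernels $K(x,y)$ and $\log|x-y|$ are locally integrable. The contribution of $\{\max(|x|,|y|)>L\}$ to the corresponding integrals tends to $0$ as $L\to\infty$, uniformly in $n$. For $K$ this follows from \eqref{Kbound}. For the logarithm it follows from the bounds on $\|w_n\|_{L^\infty}$ and on the second moments. Writing $P_w$ for the opposite of the pressure of $w$, we obtain
$$
P_w(0)=P_*(\omega_0),\qquad E(w)=\lim_{n\to\infty}E(w_n)=E(\omega_0).
$$
Let $m_w$ and $m$ be the functions associated by \eqref{defP} with $w$ and $\omega_0$. The inequality $\int_Aw_n\leq m(|A|)$ passes to the limit, so $m_w\leq m$. By Theorem \ref{thm3},
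$$
P_*(\omega_0)=P_w(0)\leq P_*(w)\leq P_*(\omega_0).
$$
Equality in the first inequality gives $w=w^*$, and equality in the second gives $m_w=m$. Hence $w=\omega_0^*$, and $E(\omega_0)=E(\omega_0^*)$.

On the other hand,
$$
-\log|z|=\int_0^\infty\big(e^{-u|z|^2}-e^{-u}\big)\frac{du}{2u}.
$$
We use the strict Riesz inequality \cite[Theorem 3.9]{LL}: if $g\geq0$ is radial and strictly decreasing, and if $f\geq0$ is not a translate of $f^*$, then $\int f\,(g*f)<\int f^*(g*f^*)$ whenever these integrals are finite. Applied to each Gaussian, it gives $E(\omega_0)<E(\omega_0^*)$. This is a contradiction.
\end{proof}

\section{Case of patches}

For a patch of area $M$ we have $2\pi P_*=M/2$. In view of \eqref{windf}, part (3) of Theorem \ref{thm2} follows from the next estimate.

\begin{prop}\label{propstab}
Let $\omega=\chi_D$ with $|D|=M\in(0,\infty)$, let $B$ be the disc of center $0$ and area $M$, and put $\delta=\frac M2-2\pi P(0)$. Then
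$$
|D\,\triangle\,B|\leq36\sqrt{M\delta}.
$$
\end{prop}

\begin{proof}
Let $E(\theta)=\{s:\,(s,\theta)\in D\}$ and $S(\theta)=|E(\theta)|$, so that $\int_\TT S\,d\theta=M$. We compare $D$ with the star-shaped set $\widetilde D=\{s<S(\theta)\}$, and then $\widetilde D$ with $B$. Put $\widetilde\omega=\chi_{\widetilde D}$ and $g=\HH(\widetilde\omega-\omega)$. We have $0\leq g\leq\HH\widetilde\omega$ and $\|\HH\widetilde\omega\|^2=2M$. Hence \eqref{ray} implies
\begin{equation}\label{def}
\|g\|^2\leq\int g\,\HH\widetilde\omega\,dx\leq\|\HH\widetilde\omega\|^2-\|\HH\omega\|^2\leq4\delta,\qquad\|\HH^2\Pi\omega\|^2\leq\frac{64}3\,\delta .
\end{equation}

\smallskip
\textbf{(1)} Let $d(\theta)=|(0,S(\theta))\setminus E(\theta)|$. On a given ray, the function $s\mapsto s\,g(s,\theta)$ is $1$-Lipschitz and equals $d$ at $s=S$. On the interval $(S-d,S)$ we thus have $g\geq(d-S+s)/S$ and $\HH\widetilde\omega=1$. By \eqref{def},
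$$
\int_{\{S>0\}}\frac{d^2}{2S}\,d\theta\leq4\delta .
$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{st1}
|D\,\triangle\,\widetilde D|=2\int_\TT d\,d\theta\leq2\sqrt{8M\delta}.
\end{equation}

\smallskip
\textbf{(2)} Let $G=\HH^2\widetilde\omega=\HH^2\omega+\HH g$. Since $\HH$ has norm $2$, \eqref{def} yields
$$
\|\Pi G\|\leq\Big(\frac8{\sqrt3}+4\Big)\sqrt\delta\leq9\sqrt\delta .
$$
For $s\geq S(\theta)$ we have $G=\frac Ss\big(1+\log\frac sS\big)$. The derivative of this expression with respect to $S$ is $\frac1s\log\frac sS$, which is at least $1/s$ when $s\geq eS$. Write $S=S(\theta)$ and $S'=S(\theta')$, and assume $S'<S$. Integrating over $s\geq eS$, we get
$$
\int_0^\infty|G(s,\theta)-G(s,\theta')|^2ds\geq\frac{(S-S')^2}{eS}\geq\frac{(S-S')^2}{e(S+S')}.
$$
The integral of the left-hand side over $\TT^2$ equals $4\pi\|\Pi G\|^2$, while $\iint(S+S')\,d\theta\,d\theta'=4\pi M$. By the Cauchy--Schwarz inequality, $\iint|S-S'|\,d\theta\,d\theta'\leq36\pi\sqrt{eM\delta}$. Therefore
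\begin{equation}\label{st2}
|\widetilde D\,\triangle\,B|=\int_\TT\Big|S-\frac M{2\pi}\Big|\,d\theta\leq\frac1{2\pi}\iint|S-S'|\,d\theta\,d\theta'\leq18\sqrt{eM\delta}.
\end{equation}
We add \eqref{st1} and \eqref{st2} and note that $2\sqrt8+18\sqrt e<36$.
\end{proof}

The power of $\delta$ is optimal. Indeed, for the unit disc centered at a point $c$ close to $0$ we have $\delta=\frac\pi4|c|^2$, while $|D\,\triangle\,B|$ is of order $|c|$.

We end by returning to rigid motions. The case $\Omega=\frac12$ of the next statement is Theorem 2 of \cite{H}, and the case $\Omega>\frac12$ was first obtained in \cite{GPSY}.

\begin{coro}\label{cor1}
Let $D$ be a bounded simply connected $C^1$ domain such that $\chi_D$ is a V-state rotating around the origin with angular velocity $\Omega$. Let $B$ be as in Proposition $\ref{propstab}$. If $D\neq B$, then
$$
\Omega\leq\frac12-\Big(\frac{|D\,\triangle\,B|}{36\,|D|}\Big)^2<\frac12 .
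$$
\end{coro}

\begin{proof}
The V-state equation says that $\psi-\frac\Omega2|x|^2$ equals a constant $c$ on $\partial D$. Set $u=(\psi-\frac\Omega2|x|^2-c)\chi_D$. This function is Lipschitz, and $\Delta u=1-2\Omega$ in $D$. So $u=-\frac12(1-2\Omega)\,T$, where $-\Delta T=2$ in $D$ and $T=0$ outside $D$. With $M=|D|$ we find
$$
I(0)=\int_D\frac{x\cdot\nabla\psi}{|x|^2}\,dx=\Omega M-2\pi u(0)=\Omega M+\pi(1-2\Omega)\,T(0).
$$
Together with \eqref{IP} and Proposition \ref{propstab}, this gives
$$
\Big(\frac12-\Omega\Big)\Big(1-\frac{2\pi T(0)}M\Big)=\frac12-\frac{I(0)}M\geq\frac\delta M\geq\Big(\frac{|D\,\triangle\,B|}{36M}\Big)^2>0 .
$$
By Talenti's comparison theorem \cite{Ta}, the maximum of $T$ is at most that of the corresponding function on $B$, namely $M/2\pi$. The second factor on the left thus lies in $[0,1]$, and the result follows.
\end{proof}

\end{document}
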